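\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fSP}{f_{\mathcal{SP}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\begin{center}
{\Large {\bf On the Spherical Hausdorff Measure in Step 3 sub-Riemannian Geometry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
We consider equiregular sub-Riemannian structures of step at most 3, of arbitrary rank and corank. We show that the spherical Hausdorff measure is always a $\mathcal{C}^1$ volume, and that the differential of its density has a logarithmic modulus of continuity. Up to the power of the logarithm this is optimal: for a polynomial structure of step 3 on $\R^{15}$, the density is not $\mathcal{C}^{1,\alpha}$ for any $\alpha>0$. We also prove that balls in Carnot groups of step 3 have finite Euclidean perimeter.
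\end{abstract}

\vskip .5cm
\noindent
{\bf subjclass: 53C17, 49J15, 28A78, 14P10}

\section{Introduction}

Let $(\Delta,g)$ be a smooth equiregular sub-Riemannian structure of rank $m$ and Hausdorff dimension $Q$ on an $n$-dimensional manifold $M$. It has two canonical volumes. The Popp measure is smooth by construction \cite{mont,BR}. The spherical Hausdorff measure $\mathcal{S}^Q$ is defined from the distance alone. We write $\fSP$ for the density of the second with respect to the first.

Starting from a question of Montgomery \cite{mont}, Agrachev, Barilari and Boscain \cite{AB} proved that $\fSP$ is inversely proportional to the volume of the unit ball of the nilpotent approximation, and that it is continuous. They asked for its regularity, and pointed out that $\mathcal{C}^1$ is what one needs in order to attach a sub-Laplacian to $\mathcal{S}^Q$. In corank 1 they obtained $\mathcal{C}^3$, and showed that $\mathcal{C}^5$ can fail. For step 2 and corank 2, Barilari, Boscain and Gauthier \cite{BBG} computed the cut time. From this, Boscain and Gauthier \cite{BG} deduced that $\fSP$ is always $\mathcal{C}^1$, and generically $\mathcal{C}^2$ outside a set of codimension 7.

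These results concern step 2, and they rest on an explicit optimal synthesis. No such synthesis is available in general. In step 3 there is a further obstacle: the distance need not be Lipschitz at the endpoints of abnormal minimizers. To our knowledge, no differentiability result was known in step 3 when the nilpotent approximation depends on the point. We prove the following.

\begin{theorem}\label{th}
(step at most 3, any rank, any corank)

1. The density $\fSP$ is always $\mathcal{C}^1$. Moreover, for every $\beta<1/2$ one has, locally and in coordinates,
\[
|d\fSP(\xi)-d\fSP(\xi')|\le C\Big(\log\frac{1}{|\xi-\xi'|}\Big)^{-\beta}.
\]

2. There are a polynomial equiregular structure on $\R^{15}$, with growth vector $(8,13,15)$, and a horizontal line $s\mapsto\xi_s$ such that, for some $c>0$ and all small $s\ne0$,
\[
2\fSP(\xi_0)-\fSP(\xi_s)-\fSP(\xi_{-s})\ge c\,|s|\Big(\log\frac1{|s|}\Big)^{-114}.
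\]
In particular $\fSP$ is not $\mathcal{C}^{1,\alpha}$ for any $\alpha>0$.
\end{theorem}

So, up to step 3, the sub-Laplacian associated with $\mathcal{S}^Q$ always has continuous coefficients, and these need not be H\"older continuous.

\begin{remark}
Taking the product with a Carnot group multiplies $\fSP$ by a constant. Hence examples as in part 2 exist in every step $\ge3$. We do not know whether $\fSP$ is always $\mathcal{C}^1$ in step $\ge4$. We have not tried to optimize the two powers of the logarithm.
\end{remark}

The derivative of the volume of the ball is an integral of the covectors of minimizing geodesics, and in step 3 these covectors are unbounded. The main estimate says that the points reached with a covector of size $\Lambda$ occupy a volume $O(\Lambda^{-3/2})$, up to logarithms. To prove it we enclose these points in semialgebraic sets, and we show that the volume form on these sets splits off three small factors. The same estimate gives the next result.

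\begin{theorem}\label{thsob}
In a Carnot group of step at most 3, the squared distance from the origin belongs to the Euclidean Sobolev space $W^{1,r}_{\rm loc}$ for all $r<3/2$. The balls have finite Euclidean perimeter.
\end{theorem}

The loss of regularity in part 2 is not due to resonances, as it is in \cite{AB,BG}. It comes from minimizers that follow an abnormal curve exponentially closely, except for one short excursion. The excursion can be rotated at an exponentially small cost, and this happens for a set of endpoints whose volume is only polynomially small.

Several ingredients come from earlier work. Lemma \ref{lgoh} is a quantitative version of the Goh condition, proved with the usual oscillating variations \cite{AS,ABBbook}. The idea of bounding subgradients of the distance through the second variation appears in \cite{AL,Rif,RR}. Estimating a nearly critical set by semialgebraic complexity is in the spirit of \cite{YC}. In step 3 Carnot groups, the endpoints of abnormal minimizers were already known to form a null set \cite{LMOPV}. Exponentially flat terms were found on the Martinet sphere in \cite{ABCK}, and our decay estimate uses Agmon's method \cite{Agm}.

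Section \ref{next} fixes notation and recalls the facts that we use. Section \ref{proof} contains the proofs of Theorems \ref{th} and \ref{thsob}. Three lemmas are postponed to the appendix: the quantitative Goh condition (\ref{agoh}), an estimate on geodesics of almost equal length (\ref{aties}), and the construction of the rotating excursion (\ref{arot}).

\section{Prerequisites\label{next}}

\subsection{Nilpotent approximation and Popp measure}

Part 1 of Theorem \ref{th} is local, so we let $\xi$ vary in a closed coordinate ball $U$. Choose a frame adapted to the flag of $\Delta$, whose first $m$ fields are an orthonormal frame of $\Delta$. It identifies the Lie algebra of the nilpotent approximation at $\xi$ with
\[
\R^n=V_1\oplus V_2\oplus V_3,
\]
equipped with a graded bracket that depends smoothly on $\xi$. (If the step is less than 3, then $V_3=0$.) We use exponential coordinates $q=(x,y,z)$ on the corresponding Carnot group $G_\xi$. We write $|\cdot|$ for the Euclidean norm and for the Lebesgue measure. The Popp measure of $G_\xi$ is $\varrho(\xi)\,dq$, with $\varrho$ smooth and positive. The constants $C,c>0$ never depend on $\xi\in U$.

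\begin{theorem}[\cite{AB}]\label{thAB}
Let $V(\xi)$ be the Lebesgue measure of the unit ball of $G_\xi$. Then $\fSP(\xi)=2^Q/(\varrho(\xi)V(\xi))$.
\end{theorem}

The horizontal curve $\gamma$ that starts from $0$ with control $u\in L^2([0,1],V_1)$ solves
\begin{equation}\label{ode}
\dot x=u,\qquad \dot y=\tfrac12[x,u],\qquad \dot z=\tfrac12[y,u]+\tfrac1{12}[x,[x,u]].
\end{equation}
We put $E_\xi(u)=\gamma(1)$ and $J(u)=\frac12\|u\|_{L^2}^2$. If $d_\xi$ is the distance of $G_\xi$, we set
\[
\phi(\xi,q)=\tfrac12d_\xi(0,q)^2=\min\{J(u):E_\xi(u)=q\}.
\]
On bounded sets, the ball-box theorem \cite{ABBbook} gives
\begin{equation}\label{bb}
d_\xi(q,q')\le C|q-q'|^{1/3}.
\end{equation}
By homogeneity, for every continuous $F\ge0$,
\begin{equation}\label{hom}
\int F(\phi(\xi,q))\,dq=V(\xi)\int_0^\infty F(r^2/2)\,Qr^{Q-1}dr .
\end{equation}

\subsection{Geodesics\label{geod}}

Let $\gamma$ have control $u$. Given a second control $v$, put $w(t)=\Ad_{\gamma(t)}v(t)$. The curve with control $u+v$ is $g(t)\gamma(t)$, where $g^{-1}\dot g=w$. Hence
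\begin{equation}\label{magnus}
E_\xi(u+v)=\exp\Big(\int_0^1w\,dt+\frac12\iint_{t'<t}[w(t'),w(t)]\,dt'dt+O(\|v\|^3)\Big)E_\xi(u).
\end{equation}

The normal extremal with initial covector $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in V_1^*\oplus V_2^*\oplus V_3^*$ is defined by
\[
h(t)=(h_1,h_2,h_3)(t)=\lambda\circ\Ad_{\gamma(t)},\qquad u(t)=h_1(t).
\]
Along it $|h_1|$ and $h_3$ are constant, and
\begin{equation}\label{h2}
h_2(t)(Y)=\lambda_2(Y)+\lambda_3([x(t),Y]),\qquad Y\in V_2.
\end{equation}
We denote its control by $u_{\xi,\lambda}$, its endpoint by $\cE_\xi(\lambda)$ and its energy by $H(\lambda)=\frac12|\lambda_1|^2$. Its final covector $P_\xi(\lambda)$ is the right translate of $\lambda$ to $\cE_\xi(\lambda)$. By (\ref{magnus}),
\begin{equation}\label{leg}
dH=\langle P_\xi,d\cE_\xi\rangle .
\end{equation}

\subsection{Semialgebraic maps\label{semi}}

We use three standard facts \cite{vdD}. Semialgebraic families of nonempty sets admit semialgebraic selections. A semialgebraic map is $\mathcal{C}^2$ on an open subset of full measure of its domain. In a semialgebraic family of maps, the number of isolated points in a fiber is bounded.

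We say that a function has \emph{bounded complexity} if it belongs to a semialgebraic family that depends only on the growth vector. Suppose that $f_1,\dots,f_n$ have bounded complexity and are $\mathcal{C}^1$ on an open set $\Omega\subset\R^n$. Then the area formula gives
\begin{equation}\label{area}
\int_\Omega|df_1\wedge\dots\wedge df_n|\le C\prod_{i=1}^n\sup_\Omega|f_i| .
\end{equation}

\section{Proof of Theorem \ref{th}}\label{proof}

\subsection{A penalized problem}

For $0<\tau\le1$ we set
\begin{equation}\label{pen}
\phi_\tau(\xi,q)=\min_u\Big\{J(u)+\frac{|E_\xi(u)-q|^2}{2\tau}\Big\}.
\end{equation}
The minimum exists because $E_\xi$ is weakly continuous. We let $q$ vary in a fixed Euclidean ball $K$. To each minimizer $u$ we attach the covector
\[
p=\frac{q-E_\xi(u)}{\tau}.
\]
From $\phi_\tau\le\phi\le C$ we get
\begin{equation}\label{basic}
J(u)\le C,\qquad |E_\xi(u)-q|\le C\sqrt\tau,\qquad |p|\,|E_\xi(u)-q|\le C .
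\end{equation}

Locally, $\phi_\tau$ is a minimum of smooth functions of $(\xi,q)$ with bounded derivatives, so it is locally Lipschitz. At a point of differentiability, for every minimizer $u$,
\begin{equation}\label{der}
\nabla_q\phi_\tau=p,\qquad \nabla_\xi\phi_\tau=-\langle p,(\partial_\xi E_\xi)(u)\rangle,\qquad |\nabla_\xi\phi_\tau|\le C|p| .
\end{equation}

Suppose that $|\xi-\xi'|\le\eps\le1$ and $\tau\le\eps^2$, and let $u,u'$ be minimizers at $(\xi,q)$ and $(\xi',q)$. Both controls end within $C\eps$ of $q$, in either of the two groups. By (\ref{bb}), the numbers $\phi(\xi,q)$ and $\phi(\xi',q)$ are at most $\min(J(u),J(u'))+C\eps^{1/3}$. Since $J(u)\le\phi_\tau(\xi,q)\le\phi(\xi,q)$, and likewise at $\xi'$, it follows that
\begin{equation}\label{close}
|J(u)-J(u')|+|\phi_\tau(\xi,q)-\phi_\tau(\xi',q)|+|\phi_\tau(\xi,q)-\phi(\xi,q)|\le C\eps^{1/3}.
\end{equation}
In particular $\phi_\tau\to\phi$ uniformly on $U\times K$.

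The next lemma is proved in Appendix \ref{agoh}.

\begin{lemma}\label{lgoh}
Every minimizer $u$ of (\ref{pen}) is the control of a normal extremal with final covector $p$. Along this extremal,
\[
|h_1(t)|\le C,\qquad |h_2(t)|\le C(1+|p|)^{1/2},
\]
with $C$ independent of $\tau$ and of $q\in K$.
\end{lemma}

\subsection{Points reached with a large covector}

Fix $R>0$. For $0<\delta\le1/2$, consider the horizontal curves from $0$, of length at most $R$, for which some unit covector $\nu\in V_3^*$ satisfies
\begin{equation}\label{tube}
|\nu([x(t),Y])|\le\delta|Y|\qquad\text{for all }t\in[0,1],\ Y\in V_2 .
\end{equation}
Let $\mathcal{N}_\delta$ be the Euclidean $\delta$-neighborhood of the set of their endpoints.

\begin{proposition}\label{ptube}
$|\mathcal{N}_\delta|\le C\delta^3(\log(1/\delta))^m$.
\end{proposition}

\noindent\emph{Proof. Step 1: semialgebraic sets that cover $\mathcal{N}_\delta$.}
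Take a curve and a covector $\nu$ as above. Let $T_\nu:V_1\to V_2^*$ be the map $X\mapsto\nu([X,\cdot])$. Choose an orthonormal basis $e=(e_1,\dots,e_m)$ of $V_1$ such that the $T_\nu e_i$ are orthogonal, and write $x(t)=\sum x_i(t)e_i$. Let $\kappa_i$ be the least number of the form $2^l\delta$, with $l\in\{0,1,2,\dots\}$, that is at least $|T_\nu e_i|$. There are at most $C(\log(1/\delta))^m$ possible vectors $\kappa=(\kappa_i)$.

By (\ref{tube}), $|T_\nu e_i|\,|x_i(t)|\le\delta$. Also $|x_i(t)|\le R$. Therefore
\[
|x_i(t)|\le C\delta/\kappa_i .
\]
An integration by parts in (\ref{ode}) gives $z(1)=-\frac12[x(1),y(1)]+\frac13\int[x,[x,dx]]$. So the endpoint of the curve is
\[
\Psi(e,S)=\sum S_ie_i+\sum S_{ij}[e_i,e_j]+\sum S_{ijk}[e_i,[e_j,e_k]],
\]
where
\[
S_i=x_i(1),\qquad S_{ij}=\frac12\int x_i\,dx_j,\qquad S_{ijk}=\frac13\int x_ix_j\,dx_k-\frac12S_iS_{jk}.
\]
For each index $l$ that occurs in the multi-index $I$ we have $|S_I|\le C\sup_t|x_l(t)|$. (If $l$ is the last index, integrate by parts.) With $\kappa_I=\max_{l\in I}\kappa_l$, we conclude that
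\begin{equation}\label{Sig}
|\nu|=1,\qquad e\in O(m),\qquad |T_\nu e_i|\le\kappa_i,\qquad |S_I|\le C\delta/\kappa_I .
\end{equation}

Fix $\kappa$, and let $\mathcal{N}^\kappa$ be the set of all points $q=\Psi(e,S)+w$, where $(\nu,e,S)$ satisfies (\ref{Sig}) and $|w|\le\delta$. These sets cover $\mathcal{N}_\delta$, so it is enough to prove that $|\mathcal{N}^\kappa|\le C\delta^3$.

The sets $\mathcal{N}^\kappa$ form a semialgebraic family, whose parameters are $\delta$, $\kappa$, the constant in (\ref{Sig}) and the structure constants. We can therefore select $\nu,e,S,w$ as functions of $q\in\mathcal{N}^\kappa$ of bounded complexity. They are $\mathcal{C}^2$ on an open set $\Omega$ of full measure in $\mathcal{N}^\kappa$. From now on $x,y,z$ are the coordinate functions on $\Omega$. They are bounded, because $\kappa_I\ge\delta$.

\medskip
\noindent\emph{Step 2: small forms.}
Put $T(X,X',X'')=\nu([X,[X',X'']])$. If two of the three arguments are $e_i$ and $e_j$, and the remaining one is a unit vector, then
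\begin{equation}\label{jac}
|T(\cdot,\cdot,\cdot)|\le C\max(\kappa_i,\kappa_j).
\end{equation}
This is immediate from (\ref{Sig}) when $e_i$ or $e_j$ is the first argument. Otherwise it follows from the Jacobi identity $[X,[e_i,e_j]]=[e_i,[X,e_j]]-[e_j,[X,e_i]]$.

For coordinate vectors $X\in V_1$ and $Y\in V_2$, consider the functions
\[
a_Y=\nu([x,Y]),\qquad b_X=\nu([X,y]).
\]
By (\ref{Sig}) and (\ref{jac}), they are bounded by $C\delta$ on $\Omega$. Consider also the 1-form $\theta=\nu(dz)$. If $w_3$ is the $V_3$-component of $w$, then
\begin{align*}
\theta=\ &\nu(dw_3)+\sum T(e_i,e_j,e_k)\,dS_{ijk}\\
&+\sum S_{ijk}\big(T(de_i,e_j,e_k)+T(e_i,de_j,e_k)+T(e_i,e_j,de_k)\big).
\end{align*}
Expand $dw_3$ and the $de_i$ in coordinates. By (\ref{Sig}) and (\ref{jac}) we obtain a sum with a bounded number of terms,
\begin{equation}\label{small}
\theta=\sum_lf_l\,dg_l,\qquad d\theta=\sum_ldf_l\wedge dg_l,\qquad \sup|f_l|\,\sup|g_l|\le C\delta,
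\end{equation}
where the $f_l$ and $g_l$ have bounded complexity.

\medskip
\noindent\emph{Step 3: the volume form contains three small factors.}
Fix a point of $\Omega$. Since $[V_1,V_2]=V_3$, there are coordinate vectors $X,Y$ with $|\nu([X,Y])|\ge c$ at this point. Let $dx'$ and $dy'$ be the products of the coordinate differentials of $V_1$ and $V_2$, with those dual to $X$ and $Y$ omitted. Let $d\mathbf{z}$ be the volume form of $V_3$. Then
\begin{align*}
\nu([X,Y])^2dq&=\pm\,\nu([dx,Y])\wedge\nu([X,dy])\wedge dx'\wedge dy'\wedge d\mathbf{z}\\
&=\pm\big(da_Y-d\nu([x,Y])\big)\wedge\big(db_X-d\nu([X,y])\big)\wedge dx'\wedge dy'\wedge d\mathbf{z}.
\end{align*}

Choose orthonormal coordinates on $V_3$ in which $\nu=(1,0,\dots,0)$ at our point. There we have $\theta=dz_1$. We also have $d\nu_1=0$, since $|\nu|\equiv1$, and hence $d\theta=\sum_{i\ge2}d\nu_i\wedge dz_i$. Consequently, for distinct $i,j\ge2$,
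\begin{gather*}
d\mathbf{z}=\theta\wedge d\mathbf{z}_{\hat1},\qquad
d\nu_i\wedge d\mathbf{z}=\pm\,\theta\wedge d\theta\wedge d\mathbf{z}_{\hat1\hat\imath},\\
d\nu_i\wedge d\nu_j\wedge d\mathbf{z}=\pm\tfrac12\,\theta\wedge d\theta\wedge d\theta\wedge d\mathbf{z}_{\hat1\hat\imath\hat\jmath},
\end{gather*}
where a hat marks an omitted differential. Returning to the fixed coordinates, we have at every point of $\Omega$
\[
|dq|\le C\sum|\theta\wedge\omega\wedge\omega'\wedge dq_I| .
\]
In this finite sum, each of $\omega,\omega'$ is one of the forms $da_Y$, $db_X$, $d\theta$, and $dq_I$ is a product of coordinate differentials of complementary degree.

Now insert (\ref{small}). Each term becomes a bounded number of terms $f_0\,df_1\wedge\dots\wedge df_n$, where all functions have bounded complexity and $\prod_{i=0}^n\sup|f_i|\le C\delta^3$. By (\ref{area}), $|\Omega|\le C\delta^3$. \hfill$\square$

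\medskip
Let $K_\Lambda(\xi,\tau)$ be the set of $q\in K$ for which some minimizer of (\ref{pen}) has $|p|\ge\Lambda$. We claim that, for large $\Lambda$ and uniformly in $\xi$ and $\tau$,
\begin{equation}\label{tail}
|K_\Lambda(\xi,\tau)|\le C\Lambda^{-3/2}(\log\Lambda)^m .
\end{equation}
Indeed, $|\lambda|$ and $|p|$ are comparable. So Lemma \ref{lgoh} forces $|\lambda_3|\ge c|p|$ when $|p|$ is large. (If $V_3=0$, the set is empty.) By (\ref{h2}) and Lemma \ref{lgoh}, the covector $\nu=\lambda_3/|\lambda_3|$ satisfies (\ref{tube}) with $\delta=C\Lambda^{-1/2}$. By (\ref{basic}), $|E_\xi(u)-q|\le C/\Lambda<\delta$. Thus $K_\Lambda(\xi,\tau)\subset\mathcal{N}_\delta$, and Proposition \ref{ptube} gives the claim.

\medskip
\noindent\emph{Proof of Theorem \ref{thsob}.}
Keep the group fixed. By (\ref{der}) and (\ref{tail}), $\nabla_q\phi_\tau$ is bounded in $L^r(K)$ for each $r<3/2$. Since $\phi_\tau\to\phi$ uniformly, $\phi\in W^{1,r}(K)$. By the coarea formula, almost every ball centered at $0$ has finite perimeter. Any other ball is the image of one of these by a dilation and a left translation, and both are diffeomorphisms. \hfill$\square$

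\subsection{Proof of the $\mathcal{C}^1$ result}

Let $\Lambda$ be large. If $|p|\le\Lambda$, the initial covector given by Lemma \ref{lgoh} lies in a convex set
\[
\cD=\{|\lambda_1|\le C_0,\ |\lambda|\le C_0\Lambda\}.
\]
Put $D_\xi(\lambda)=-\langle P_\xi(\lambda),(\partial_\xi E_\xi)(u_{\xi,\lambda})\rangle$, which is the expression in (\ref{der}).

For $\lambda$ within distance $1$ of $\cD$ we have $|\gamma(t)|\le C$ and $|h(t)|\le C\Lambda$. The system $\dot\gamma=\gamma\cdot h_1$, $\dot h=h\circ\operatorname{ad}_{h_1}$ then has linearizations with coefficients $O(\Lambda)$. By Gronwall's lemma, the $\mathcal{C}^2$ norms of $\cE$, $P$, $H$ and $D$, as functions of $(\xi,\lambda)$ on this set, are at most
\[
N:=e^{C_1\Lambda}.
\]
The following lemma is proved in Appendix \ref{aties}.

\begin{lemma}\label{lties}
There is an integer $k\ge1$, depending only on $n$, with the following property. Let $\Lambda$ be large and $\xi\in U$. Let $B$ be the set of $q$ for which there are $\lambda,\lambda'\in\cD$ with $|\lambda-\lambda'|\ge N^{-2}$ and
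\[
\max\big(|\cE_\xi(\lambda)-q|,\ |\cE_\xi(\lambda')-q|,\ |H(\lambda)-H(\lambda')|\big)\le N^{-k}.
\]
Then $|B|\le1/N$.
\end{lemma}

Fix a smooth $F\ge0$ with compact support and $F(0)>0$. Set
\[
W_\tau(\xi)=\int F(\phi_\tau(\xi,q))\,dq .
\]
The integrands are supported in a ball $K$ that does not depend on $\xi$ or $\tau$. By (\ref{hom}) and (\ref{close}), $W_\tau$ converges uniformly to a positive multiple of $V$. Each $W_\tau$ is Lipschitz, and for almost every $\xi$
\[
\nabla W_\tau(\xi)=\int_KF'(\phi_\tau)\,\nabla_\xi\phi_\tau\,dq .
\]
By (\ref{der}) and (\ref{tail}), these gradients are bounded uniformly in $\tau$. So $V$ is Lipschitz.

Let $\xi,\xi'$ be two points where this formula holds, with $\eps=|\xi-\xi'|$ small, and let $\tau\le\eps^2$. Define $\Lambda$ by $\eps=N^{-3k-3}$, so that $\Lambda$ is a constant multiple of $\log(1/\eps)$. Put
\[
Z=B\cup K_\Lambda(\xi,\tau)\cup K_\Lambda(\xi',\tau).
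\]

For $q\in K\setminus Z$, let $\lambda,\lambda'\in\cD$ be the initial covectors of minimizers at $(\xi,q)$ and $(\xi',q)$. By (\ref{basic}) and (\ref{close}),
\[
|\cE_\xi(\lambda)-q|\le C\eps,\qquad |\cE_\xi(\lambda')-q|\le CN\eps,\qquad |H(\lambda)-H(\lambda')|\le C\eps^{1/3}.
\]
All three bounds are less than $N^{-k}$. Since $q\notin B$, we get $|\lambda-\lambda'|<N^{-2}$, and therefore $|D_\xi(\lambda)-D_{\xi'}(\lambda')|\le C/N$. Using (\ref{close}) again, we see that the integrands of $\nabla W_\tau(\xi)$ and $\nabla W_\tau(\xi')$ differ by at most $C\Lambda/N$ almost everywhere on $K\setminus Z$.

On $Z$, each integrand is bounded by $C|p|$. By (\ref{tail}) and Lemma \ref{lties},
\[
\int_Z|p|\,dq\le\Lambda|Z|+\int_{\{|p|>\Lambda\}}|p|\,dq\le C\Lambda^{-1/2}(\log\Lambda)^m .
\]
Hence, for every $\beta<1/2$,
\[
|\nabla W_\tau(\xi)-\nabla W_\tau(\xi')|\le C(\log(1/\eps))^{-\beta}.
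\]

Keep the vector $\xi'-\xi$ fixed and let $\tau\to0$. By weak-$*$ convergence, $\nabla V$ satisfies the same inequality for almost every $\xi$. The mollifications of $\nabla V$ therefore have this modulus of continuity. So $V$ is $\mathcal{C}^1$ and $\nabla V$ has the same modulus. Part 1 of Theorem \ref{th} now follows from Theorem \ref{thAB}.

\subsection{Proof of the fact that the differential need not be H\"older\label{ex}}

The coordinates in this subsection and in Appendix \ref{arot} are unrelated to the previous ones. On $\R^{15}$ we use $b,x,y,k\in\R^3$ and $A,e,z\in\R$, and we write $a=b_1+b_3$. The eight controls are $\dot b$, $\dot x$, $\dot k_1$, $\dot k_2$, with the Euclidean norm. For $s\in\R$, the other coordinates obey
\begin{gather}
\dot A=\tfrac12(b_1\dot b_2-b_2\dot b_1),\qquad \dot y=x\,\dot a,\qquad \dot e=|x|^2\dot a,\label{K}\\
\dot k_3=k_1\dot k_2,\qquad \dot z=k_1^2\dot k_2+s\,x_1^2\dot a .\label{Eng}
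\end{gather}
Call $B_1,B_2,B_3,X_1,X_2,X_3,K_1,K_2$ the corresponding orthonormal frame. Up to order, its nonzero brackets are
\begin{gather*}
[B_1,B_2]=\partial_A,\qquad [K_1,K_2]=K_3:=\partial_{k_3}+2k_1\partial_z,\\
[X_i,B_1]=[X_i,B_3]=Y_i:=\partial_{y_i}+2x_i\partial_e+2s\delta_{i1}x_1\partial_z,\\
[K_1,K_3]=2\partial_z,\qquad [X_i,Y_i]=2\partial_e+2s\delta_{i1}\partial_z .
\end{gather*}
So (\ref{K})--(\ref{Eng}) defines a Carnot group $G_s$ with growth vector $(8,13,15)$. Its Popp measure is the Lebesgue measure multiplied by a smooth positive function $\varrho(s)$. Let $V(s)$ be the Lebesgue measure of its unit ball. We shall prove that, for small $s\neq0$,
\begin{equation}\label{gain}
V(s)-V(0)\ge c|s|(\log(1/|s|))^{-114}.
\end{equation}

Let us first see that this implies part 2 of Theorem \ref{th}. Replace the constant $s$ in (\ref{Eng}) by the function $a$. The brackets above keep their form, and the only new ones of length at most 3 are $[B_1,Y_1]=[B_3,Y_1]=2x_1\partial_z$. We obtain a polynomial structure on $\R^{15}$ whose growth vector is $(8,13,15)$ at every point. Let $\xi_s$ be the point where $b_3=s$ and all other coordinates vanish. The line $s\mapsto\xi_s$ is horizontal, and the nilpotent approximation at $\xi_s$ is $G_s$. Thus $\fSP(\xi_s)=2^Q/(\varrho(s)V(s))$. Since $\varrho$ is smooth and $V$ is Lipschitz,
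\[
2\fSP(\xi_0)-\fSP(\xi_s)-\fSP(\xi_{-s})=\frac{2^Q\big(V(s)+V(-s)-2V(0)\big)}{\varrho(0)V(0)^2}+O(s^2),
\]
and (\ref{gain}) gives the required inequality.

To prove (\ref{gain}), let $\mathbb{K}$ be the Carnot group defined by (\ref{K}), with coordinates $w=(b,A,x,y,e)\in\R^{11}$. Let $\mathbb{E}$ be the Engel group defined by (\ref{Eng}) with $s=0$, with coordinates $(k,z)$. Denote by $\phi_{\mathbb{K}}$, $\phi_{\mathbb{E}}$ and $\phi^s$ half the squared distance from the origin in $\mathbb{K}$, $\mathbb{E}$ and $G_s$. For a horizontal curve $\gamma$ in $\mathbb{K}$ starting from $0$, let $J(\gamma)$ be its energy and put
\[
\zeta(\gamma)=\int_0^1x_1^2\,\dot a\,dt .
\]
Then
\begin{equation}\label{infconv}
\phi^s(w,k,z)=\min_{\gamma(1)=w}\big\{J(\gamma)+\phi_{\mathbb{E}}(k,z-s\zeta(\gamma))\big\}.
\end{equation}
The key point is the following lemma, proved in Appendix \ref{arot}.

\begin{lemma}\label{lrot}
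For every small $\ell>0$ there is a set $\Omega_\ell$, contained in a fixed bounded subset of $\mathbb{K}$, with $|\Omega_\ell|\ge c\,\ell^{100}$ and the following property. Each $w\in\Omega_\ell$ is the endpoint of two horizontal curves $\gamma',\gamma''$ such that
\[
J(\gamma'),\,J(\gamma'')\le\phi_{\mathbb{K}}(w)+Ce^{-1/\ell},\qquad c\,\ell^{14}\le|\zeta(\gamma')-\zeta(\gamma'')|\le C .
\]
\end{lemma}

Put $f_k(z)=\exp(-\phi_{\mathbb{E}}(k,z))$ and $I_s(w,k)=\int\exp(-\phi^s(w,k,z))\,dz$. By (\ref{hom}), $\int I_s\,dw\,dk$ is a fixed positive multiple of $V(s)$. Using a minimizer of $\mathbb{K}$ in (\ref{infconv}), we get for all $(w,k)$
\begin{equation}\label{mono}
I_s(w,k)\ge e^{-\phi_{\mathbb{K}}(w)}\int f_k\,dz=I_0(w,k).
\end{equation}

Now let $w\in\Omega_\ell$ and $|k|\le1$, and put $\Delta z=|s|\,|\zeta(\gamma')-\zeta(\gamma'')|$. Using both curves in (\ref{infconv}), we get
\[
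I_s(w,k)\ge e^{-\phi_{\mathbb{K}}(w)-Ce^{-1/\ell}}\int\max\big(f_k(z),f_k(z-\Delta z)\big)\,dz .
\]
Keep the first entry of the maximum for $z<\Delta z$ and the second for $z>\Delta z$. This shows that the last integral is at least $\int_\R f_k+\int_0^{\Delta z}f_k$. Hence
\[
I_s(w,k)-I_0(w,k)\ge c|s|\ell^{14}-Ce^{-1/\ell}.
\]
Choose $\ell=1/(2\log(1/|s|))$, so that $e^{-1/\ell}=s^2$. We integrate this inequality over $\Omega_\ell\times\{|k|\le1\}$, and use (\ref{mono}) elsewhere. The result is $V(s)-V(0)\ge c|s|\ell^{114}$, which is (\ref{gain}). Theorem \ref{th} is proved.

\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{lgoh}: a quantitative Goh condition\label{agoh}}

Let $\lambda$ be the right translate of $p$ from $E_\xi(u)$ to the origin. By (\ref{magnus}), the first order condition for (\ref{pen}) is
\[
\int u\cdot v\,dt=\lambda\Big(\int\Ad_{\gamma(t)}v(t)\,dt\Big)\qquad\text{for all }v .
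\]
So $u=u_{\xi,\lambda}$. Its speed is constant, hence bounded by (\ref{basic}).

Let $w=\Ad_\gamma v$, and suppose that $\int w\,dt=0$. For such $v$ the second order condition is
\begin{equation}\label{second}
\iint_{t'<t}\lambda([w(t'),w(t)])\,dt'dt\le\|v\|^2 .
\end{equation}

Fix $t_0\in[0,1]$ and two coordinate vectors $X,X'\in V_1$. Let $I\subset[0,1]$ be an interval of length $\ell=(1+|p|)^{-1/2}$ that contains $t_0$. Consider the controls $v=v_1X+v_2X'$ that vanish outside $I$ and satisfy on $I$
\[
v_1+\sqrt{-1}\,v_2=\sum_{j=1}^{n+1}a_j\exp\big(\pm2\pi\sqrt{-1}\,jt/\ell\big),\qquad a_j\in\R,
\]
where the sign is that of $h(t_0)([X,X'])$. They form a space of dimension $n+1$, so one of them is nonzero and has $\int w\,dt=0$. For this control, $\|v\|^2=\ell\sum a_j^2$ and
\[
\pm\iint_{t'<t}\big(v_1(t')v_2(t)-v_2(t')v_1(t)\big)dt'dt=\sum_j\frac{\ell^2a_j^2}{2\pi j}\ge\frac{\ell\,\|v\|^2}{2\pi(n+1)} .
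\]

The map $t\mapsto\Ad_{\gamma(t)}$ is uniformly Lipschitz. So replacing it by $\Ad_{\gamma(t_0)}$ changes the left side of (\ref{second}) by at most $C|p|\ell\,\|v\|_{L^1}^2\le C|p|\ell^2\|v\|^2$. We obtain
\[
\ell\,|h(t_0)([X,X'])|\le C(1+|p|\ell^2)\le C .
\]
The brackets $[X,X']$ span $V_2$, and the lemma follows.

\subsection{Proof of Lemma \ref{lties}: geodesics of almost equal length\label{aties}}

We drop the index $\xi$ and put $\eta=N^{-k}$. In this proof, $O(1)$ denotes an exponent that depends only on $n$, and not on $k$.

Call $\lambda\in\cD$ \emph{degenerate} if $|\det d\cE(\lambda)|\le N^{-2}$. Cover $\cD$ by $C\Lambda^nr^{-n}$ cubes of side $r=N^{-n-3}$. If a cube contains a degenerate point, its image lies within $CNr^2$ of a parallelepiped of volume at most $N^{-2}r^n$ and of diameter at most $CNr$. Provided $\eta\le r^2$, the $\eta$-neighborhood of this image has volume at most $C(N^{-2}r^n+N^nr^{n+1})$. Summing over the cubes, the set $B'$ of points within $\eta$ of the image of a degenerate covector satisfies
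\[
|B'|\le C\Lambda^nN^{-2}\le\frac1{2N}.
\]

At a nondegenerate $\lambda$ we have $\|d\cE(\lambda)^{-1}\|\le CN^{n+1}$. Apply the inverse function theorem at the points of a net of mesh $N^{-O(1)}$ in the nondegenerate set. We get $N^{O(1)}$ local inverses $\sigma_i:B_i\to\R^n$ of $\cE$. They are defined on balls of radius $N^{-O(1)}$ and have Lipschitz constant $N^{O(1)}$. Every nondegenerate $\lambda$ equals $\sigma_i(\cE(\lambda))$ for some $i$ with $\cE(\lambda)\in\frac12B_i$. By (\ref{leg}), the function $\varphi_i=H\circ\sigma_i$ has differential $P\circ\sigma_i$. Its $\mathcal{C}^2$ norm is therefore $N^{O(1)}$.

Let $q\in B\setminus B'$, and let $i,j$ correspond to its two covectors. If $k$ is large, then $q\in\frac34B_i\cap\frac34B_j$ and
\[
|\varphi_i(q)-\varphi_j(q)|\le N^{O(1)}\eta,\qquad |\sigma_i(q)-\sigma_j(q)|\ge\tfrac12N^{-2}.
\]
The covectors $d\varphi_i(q)$ and $d\varphi_j(q)$ are the right translates of $\sigma_i(q)$ and $\sigma_j(q)$ to the same point $q$, which lies in a fixed bounded set. So they differ by at least $N^{-3}$.

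For fixed $i,j$, cover these points $q$ by $N^{O(1)}$ balls on which $d(\varphi_i-\varphi_j)$ varies by less than $\frac12N^{-3}$. In each ball some directional derivative of $\varphi_i-\varphi_j$ is at least $\frac12N^{-3}$. By Fubini's theorem, the points in question have measure at most $N^{O(1)}\eta$ in that ball. Summing over the balls and over $i,j$ gives $|B\setminus B'|\le N^{O(1)}\eta$. For $k$ large this is at most $1/(2N)$.

\subsection{Proof of Lemma \ref{lrot}: rotating an excursion\label{arot}}

We use the notation of Section \ref{ex}, and put $\sigma=\ell^7$.

\medskip
\noindent\emph{Step 1: the set $\Omega_\ell$.}
For $\rho,\omega\in[1,2]$, $t_0\in[0.45,0.55]$ and $\kappa\in[\ell^2,2\ell^2]$, consider the control
\[
\dot b=v_0(t)=\big(-\rho\cos\omega(t-t_0),\ -\rho\sin\omega(t-t_0),\ \rho-\kappa\big).
\]
In the variables $(b,A)$ it gives a geodesic of the product of the Heisenberg group with a line. Its endpoint $(b^*,A^*)$ is
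\[
b_1^*+\sqrt{-1}\,b_2^*=-\frac{2\rho\sin(\omega/2)}{\omega}e^{\sqrt{-1}\,\omega(1/2-t_0)},\quad b_3^*=\rho-\kappa,\quad A^*=\rho^2\,\frac{\omega-\sin\omega}{2\omega^2}.
\]
This is a diffeomorphism in $(\rho,\omega,t_0,\kappa)$, so these endpoints fill a set of measure at least $c\ell^2$. Let $\Omega_\ell$ consist of the points $w=(b^*,A^*,x^*,y^*,e^*)$ with $(b^*,A^*)$ in this set and
\[
|x^*|\le\sigma^2,\qquad |y^*|\le\sigma^2,\qquad -2\sigma^2\le e^*\le-\sigma^2 .
\]
Then $|\Omega_\ell|\ge c\ell^2\sigma^{14}=c\ell^{100}$. Fix $w\in\Omega_\ell$.

Along the reference curve, $\dot a$ equals $\alpha_0(t)=\rho(1-\cos\omega(t-t_0))-\kappa$. This function is even about $t_0$, and
\begin{equation}\label{al}
\begin{gathered}
\alpha_0\ge c_0>0\ \text{ on }[0,\tfrac14]\cup[\tfrac34,1],\qquad \int_0^1(\alpha_0)_-\,dt\le C\ell^3,\\
-2\ell^2\le\alpha_0\le-\ell^2/2\ \text{ for }|t-t_0|\le\ell/4 .
\end{gathered}
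\end{equation}

Let $v$ be another control with the same endpoint $(b^*,A^*)$. The functional $J-\omega A$ is quadratic, and $v_0$ is a critical point of it when $b(1)$ is fixed. The isoperimetric inequality gives $|A(v-v_0)|\le J(v-v_0)/(2\pi)$. Hence
\begin{equation}\label{conv}
J(v)-J(v_0)=J(v-v_0)-\omega A(v-v_0)\ge\tfrac12J(v-v_0).
\end{equation}

\medskip
\noindent\emph{Step 2: size of a minimizer.}
Fix a smooth bump $\chi\ge0$ supported in $(0,1/4)$. If $\alpha$ is close to $\alpha_0$ in $L^1$, there is a function $r_\alpha(t)=t\,x^*+\chi(t)\,\theta$, with $\theta\in\R^3$, such that
\[
\int r_\alpha\,\alpha\,dt=y^*,\qquad \|r_\alpha\|_{H^1}\le C\sigma^2 .
\]

Let $\psi(t)=\sin(4\pi(t-t_0)/\ell)$ for $|t-t_0|\le\ell/4$, and $\psi=0$ elsewhere. Then $\int\psi\alpha_0=0$, $\int\psi^2\alpha_0\le-\ell^3/8$ and $\int\dot\psi^2\le C/\ell$. By the intermediate value theorem there is $\vartheta\in[0,5\sigma\ell^{-3/2}]$ such that $x=r_{\alpha_0}+(\vartheta\psi,0,0)$ satisfies $\int|x|^2\alpha_0=e^*$. Together with $v_0$, this gives a curve that ends at $w$. So
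\[
\phi_{\mathbb{K}}(w)\le J(v_0)+C\sigma^2\ell^{-4}.
\]

Now let $\gamma$ be a minimizer from $0$ to $w$. Write $\alpha=\dot a$ and $D=\int|\dot x|^2dt$ along $\gamma$. By (\ref{conv}),
\begin{equation}\label{size}
\sup|x|^2\le D\le C\sigma^2\ell^{-4},\qquad \|\alpha-\alpha_0\|_{L^1}\le C\sigma\ell^{-2}=C\ell^5 .
\end{equation}
In the other direction, $\sigma^2\le-\int|x|^2\alpha\le D\int\alpha_-\le C\ell^3D$. Thus
\begin{equation}\label{lowD}
D\ge c\,\sigma^2\ell^{-3}.
\end{equation}

\medskip
\noindent\emph{Step 3: the equation for $x$.}
Keep $b(\cdot)$ fixed. Then $x$ minimizes $\int|\dot x|^2$ among the functions with the same boundary values that satisfy $\int x\,\alpha=y^*$ and $\int|x|^2\alpha=e^*$. The function $\tilde x=x-r_\alpha$ vanishes at $0$ and $1$. By (\ref{size}) and (\ref{lowD}), as $\ell\to0$,
\[
\int\tilde x\,\alpha=0,\qquad \int x\cdot\tilde x\,\alpha=(1+o(1))e^*,\qquad \int\dot x\cdot\dot{\tilde x}=(1+o(1))D .
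\]
The first two relations, together with the variations $\chi\theta$, show that the constraints are regular at $x$. So $\ddot x=\alpha(\mu x+\mu')$ for some $\mu\in\R$ and $\mu'\in\R^3$. Testing this equation with $\tilde x$ gives
\begin{equation}\label{mu}
\mu=(1+o(1))\frac{D}{|e^*|},\qquad\text{hence}\qquad c\ell^{-3}\le\mu\le C\ell^{-4}.
\end{equation}
With $\bar x=-\mu'/\mu$ and $\eta=x-\bar x$, the equation becomes
\begin{equation}\label{eta}
\ddot\eta=\mu\alpha\eta .
\end{equation}

To bound $\bar x$, test (\ref{eta}) with $\chi_\ell(t)=\min(1,t/\ell^2,(1-t)/\ell^2)$. By (\ref{lowD}) and (\ref{mu}),
\[
\Big|\int\chi_\ell\,\alpha\,\eta\Big|\le\frac{C\sqrt D}{\ell\mu}\le C\sigma\ell^{1/2}.
\]
Where $\chi_\ell\ne1$ we have $|x|\le|x^*|+\ell\sqrt D\le C\sigma/\ell$. Hence $\int\chi_\ell\,\alpha\,x=y^*+O(\sigma\ell)$. Since $\int\chi_\ell\,\alpha\ge c$, it follows that $|\bar x|\le C\sigma\ell^{1/2}$. Consequently
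\begin{equation}\label{neg}
\int_0^1|\eta|^2\alpha\,dt=e^*-2\bar x\cdot y^*+|\bar x|^2\int_0^1\alpha\,dt\le-(1-o(1))\sigma^2 .
\end{equation}

\medskip
\noindent\emph{Step 4: exponential decay.}
Let $I$ be $[0,1/4]$ or $[3/4,1]$. Put $L=(c_0\mu/2)^{1/2}\ge c\ell^{-3/2}$ and $g(t)=\sinh(L\operatorname{dist}(t,\partial I))$. Multiplying (\ref{eta}) by $g^2\eta$ and integrating, we get
\[
\int_I\Big|\frac{d}{dt}(g\eta)\Big|^2+\mu\int_I\alpha\,|g\eta|^2=\int_I\dot g^2|\eta|^2=L^2\int_I(1+g^2)|\eta|^2 .
\]
By (\ref{size}) and (\ref{mu}), $\mu\|\alpha-\alpha_0\|_{L^1}\le1/2$. Since $g$ vanishes on $\partial I$, we also have $\sup_I|g\eta|^2\le\int_I|\frac{d}{dt}(g\eta)|^2$. Together with $\mu\alpha_0\ge2L^2$ on $I$, this yields
\[
\frac12\int_I\Big|\frac{d}{dt}(g\eta)\Big|^2+L^2\int_I|g\eta|^2\le L^2\int_I|\eta|^2\le L^2 .
\]
On the middle half of $I$ we have $g\ge\frac13e^{L/16}$ and $|\dot g|\le2Lg$. So there are $t_1\in[0,1/4]$ and $t_2\in[3/4,1]$ such that
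\begin{equation}\label{decay}
|\eta(t_i)|+|\dot\eta(t_i)|\le CLe^{-L/16}\le\eps:=e^{-3/\ell}.
\end{equation}
By (\ref{eta}), this implies
\begin{equation}\label{mean}
\int_{t_1}^{t_2}\eta\,\alpha\,dt=\frac{\dot\eta(t_2)-\dot\eta(t_1)}{\mu}=O(\eps).
\end{equation}

\medskip
\noindent\emph{Step 5: the rotation.}
Consider the symmetric $3\times3$ matrix
\[
S=\int_{t_1}^{t_2}\eta\,\eta^{T}\alpha\,dt .
\]
Outside $[t_1,t_2]$ we have $\alpha_0>0$. So this part of $[0,1]$ contributes at least $-\|\alpha-\alpha_0\|_{L^1}\sup|\eta|^2\ge-C\ell\sigma^2$ to the integral in (\ref{neg}). Hence $\operatorname{tr}S\le-\sigma^2/2$, and $S$ has an eigenvalue at most $-\sigma^2/6$.

On the other hand, (\ref{eta}) shows that $\eta(t)$ stays in the span of $\eta(0)$ and $\dot\eta(0)$. So $0$ is also an eigenvalue of $S$. We can therefore find $R',R''\in O(3)$ with
\[
(R'SR'^{T})_{11}=0,\qquad (R''SR''^{T})_{11}\le-\sigma^2/6 .
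\]

For $R\in O(3)$, let $\gamma^R$ be the horizontal curve obtained from $\gamma$ by replacing the control $\dot x$ by $R\dot x$ on $[t_1,t_2]$. It has the same energy as $\gamma$, and the same components $(b,A)$. By (\ref{decay}), its $x$-component is $\bar x+R\eta+O(\eps)$ on $[t_1,t_2]$, and $x+O(\eps)$ elsewhere. We have $|R\eta|=|\eta|$, and by (\ref{mean}) the terms linear in $R\eta$ integrate to $O(\eps)$ against $\alpha$. Therefore
\[
\gamma^R(1)=w+O(\eps),\qquad \zeta(\gamma^R)=\zeta(\gamma)-S_{11}+(RSR^T)_{11}+O(\eps).
\]

By (\ref{bb}), we can join $\gamma^R(1)$ to $w$ by a horizontal curve of length at most $C\eps^{1/3}=Ce^{-1/\ell}$. We append this curve and reparametrize with constant speed. This raises the energy by at most $Ce^{-1/\ell}$ and changes $\zeta$ by $O(e^{-1/\ell})$. The choices $R=R'$ and $R=R''$ give the curves $\gamma'$ and $\gamma''$. Since $\sigma^2=\ell^{14}$, they have the required properties.

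\begin{thebibliography}{99}

\bibitem{Agm} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{AB} A. Agrachev, D. Barilari, U. Boscain, On the Hausdorff volume in sub-Riemannian geometry, \emph{Calc. Var. Partial Differential Equations} 43 (2012), 355--388.

\bibitem{ABBbook} A. Agrachev, D. Barilari, U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{ABCK} A. Agrachev, B. Bonnard, M. Chyba, I. Kupka, Sub-Riemannian sphere in Martinet flat case, \emph{ESAIM Control Optim. Calc. Var.} 2 (1997), 377--448.

\bibitem{AL} A. Agrachev, P. Lee, Optimal transportation under nonholonomic constraints, \emph{Trans. Amer. Math. Soc.} 361 (2009), 6019--6047.

\bibitem{AS} A. Agrachev, A. Sarychev, Abnormal sub-Riemannian geodesics: Morse index and rigidity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996), 635--690.

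\bibitem{BBG} D. Barilari, U. Boscain, J.-P. Gauthier, On 2-step, corank 2 nilpotent sub-Riemannian metrics, \emph{SIAM J. Control Optim.} 50 (2012), 559--582.

\bibitem{BR} D. Barilari, L. Rizzi, A formula for Popp's volume in sub-Riemannian geometry, \emph{Anal. Geom. Metr. Spaces} 1 (2013), 42--57.

\bibitem{BG} U. Boscain, J.-P. Gauthier, On the spherical Hausdorff measure in step 2 corank 2 sub-Riemannian geometry, \emph{SIAM J. Control Optim.} 51 (2013), 4450--4462.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{LMOPV} E. Le Donne, R. Montgomery, A. Ottazzi, P. Pansu, D. Vittone, Sard property for the endpoint map on some Carnot groups, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1639--1666.

\bibitem{mont} R. Montgomery, \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}, American Mathematical Society, 2002.

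\bibitem{Rif} L. Rifford, Subdifferentials and minimizing Sard conjecture in sub-Riemannian geometry, \emph{J. \'Ec. polytech. Math.} 10 (2023).

\bibitem{RR} L. Rizzi, G. Rovelli, Topology and regularity of small sub-Riemannian balls under an index condition, arXiv:2610.38962.

\bibitem{YC} Y. Yomdin, G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Mathematics 1834, Springer, 2004.

\end{thebibliography}

\end{document}
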